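\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\BR}{\mathrm{BR}}

\title{Scoring Auctions with Many Bidders and General Costs:\\ Two Moments or Infinitely Many}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many moments of the type distribution does a seller need in order to bid in a first-score auction? For two sellers with two-parameter costs and differentiable strategies, Feffer (2024) shows that either two suffice or no finite number does. I prove this dichotomy for any number of sellers, types of any dimension and general costs, with no smoothness condition on strategies. Sellers may choose their moments adaptively, and a moment may involve several independent draws. Finitely many moments suffice exactly when the auction is a first-price auction after a change of variables. With $N$ sellers, a moment of $N-1$ draws is then indispensable. For smooth auctions with additive fixed costs, I also prove a gap: if two moments do not give the exact bid, then no finite number locates it within some fixed error.
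\end{abstract}

\section{Introduction}
What must a firm find out about its industry before it bids for a public contract? In a first-price auction against one rival, two numbers are enough. One is the chance that the rival is weaker, and the other is his mean cost in that event. Procurement agencies, however, often rank offers by a score that combines price and quality, and firms differ in several cost parameters. The amount of market research a bidder needs may then depend on the scoring rule.

\citet{feffer} measures this amount by the number of moments of the type distribution that determine an equilibrium bid. His main theorem says that the number is either at most two or infinite. It is proved for two sellers with costs $mq^\eta+f$, under a single-crossing condition and with a unique optimal quality. Bids are assumed to be differentiable both in the moments and in the fixed cost $f$. It is natural to suspect that richer costs, more rivals or cleverer research would produce auctions that need three moments, or thirty. I show that they do not.

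\textbf{Results.} Theorem \ref{thm:main} proves the dichotomy for $N\ge2$ sellers with types of any dimension, assuming that profit is monotone with bounded slopes. Optimal qualities may jump or sit at a corner, and equilibria may be mixed or multiple. A seller may choose each moment after seeing the previous ones, may ask for the mean of a function of several draws, and may use the answers in any way. The theorem also identifies the two classes. Finitely many moments suffice if and only if all types' profits, as functions of the score, are affine transformations of one another. Two moments then suffice, and moments of fewer than $N-1$ draws never do.

Theorem \ref{thm:gap} sharpens the dichotomy in smooth models with an additive fixed cost, such as Feffer's. Outside the affine class there is a fixed $\ep_0>0$ such that no number of moments locates the bid within $\ep_0$. The same construction shows that bids jump as a function of $f$ at some distribution. Thus the requirement that bids be differentiable in $f$ at every distribution, Assumption 2(b) of \citet{feffer}, by itself places a smooth auction in the two-moment class. It has to be removed before the dichotomy can be applied to a rule such as the quality discount.

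\textbf{Related literature.} The question, the dichotomy and its interpretation through coarse beliefs equilibria are due to \citet{feffer}. He also suggests informally that, with more bidders, moments should be taken with respect to the strongest rival. This is the formula in Proposition \ref{prop:affine}. His impossibility proof bounds the rank of a matrix of derivatives of bids, and Lemma \ref{lem:rank} descends from that idea. I know of no later extension of his theorem.

The reduction of quasilinear scoring auctions to first-price auctions comes from \citet{che} and \citet{ac}. I follow \citet{hhnt} in describing a general rule by its indirect profit function. \citet{ft} also relate mechanisms by relabeling types and actions, though their subject is the transfer of strategic understanding. \citet{fghk} bound the number of queries to the distribution function needed for an approximate equilibrium of an ordinary first-price auction. Statistics of several draws appear in work on elicitation, notably \citet{cfmw}.

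\section{Model}\label{sec:model}
\subsection{The Designer}
A buyer announces a scoring rule $\Phi(p,q)$, where $p$ is a price and the quality $q$ lies in a compact set. Each seller submits a contract $(p,q)$. The contract with the highest score is carried out, and ties are broken uniformly. Let $P(s,q)$ be the price at which quality $q$ obtains the score $s$.

\subsection{Participants}
There are $N\ge 2$ risk-neutral sellers, so each has $d:=N-1$ rivals. Types lie in a box $\Theta=[\underline\theta,\bar\theta]\subset\R^r$ with nonempty interior. They are drawn independently from some $g$ in the set $\mathcal G$ of strictly positive densities. Type $\theta$ has cost $C(q,\theta)$, so winning with score $s$ is worth
\[u(s,\theta)=\max_q\,\{P(s,q)-C(q,\theta)\}.\]
I treat the score as the bid, since an optimal contract can be found from the score with no knowledge of $g$. The following assumption holds throughout.

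\begin{assumption}\label{as}
The function $u$ is continuous and nonincreasing in $s$ and $\theta$. Each $u(\cdot,\theta)$ has a unique zero $b(\theta)$, interior to the interval of feasible scores. Put $s_0=b(\bar\theta)$. There are $\kappa,K>0$ such that
\[\kappa\,(s'-s+\theta'_r-\theta_r)\le u(s,\theta)-u(s',\theta')\le K\,(s'-s+|\theta'-\theta|)\]
whenever $\theta\le\theta'$ and $s_0\le s\le s'\le b(\theta')$.
\end{assumption}

I call $b(\theta)$ the break-even score and write $\Omega=\{(s,\theta):s_0\le s\le b(\theta)\}$. The function $b$ is continuous and strictly decreasing in $\theta_r$, so its level sets are null. The slope bounds hold, for example, if $C$ is Lipschitz and nondecreasing in $\theta$, the coordinate $\theta_r$ is an additive fixed cost, and $P_s$ lies between two negative constants at profitable contracts. This covers the costs $mq^\eta+f$ with a smooth rule satisfying $\Phi_p<0$.

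\begin{definition}
A \textbf{moment of order $k$} is a map $g\mapsto\E[\zeta(\theta^1,\dots,\theta^k)]$, where $\zeta$ is bounded and measurable and the $\theta^i$ are independent draws from $g$. For $n,k\ge1$, an \textbf{$(n,k)$-procedure} learns $n$ moments of order at most $k$, one after another, and returns a score. Each moment, and the final score, is an arbitrary function of the values learned before it.
\end{definition}

An $n$-moment strategy in the sense of \citet{feffer} gives each type an $(n,1)$-procedure whose moments are fixed in advance.

\subsection{Solution Concept}
An \emph{equilibrium at $g$} is a symmetric Bayes--Nash equilibrium with bounded scores, possibly mixed, of the game with common prior $g$. I identify it with a joint distribution of score and type under which almost every bid is optimal.

\begin{proposition}\label{prop:exist}
An equilibrium exists at every $g\in\mathcal G$. In any equilibrium, almost every bid lies in $\Omega$, and the score distribution function $H$ is continuous and is positive above $s_0$.
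\end{proposition}

Let $\BR(\theta,g)$ be the set of scores that are optimal for $\theta$ against some equilibrium at $g$.

\begin{definition}
Type $\theta$ \textbf{can bid coarsely} if, for some $n$ and $k$, an $(n,k)$-procedure returns a point of $\BR(\theta,g)$ at every $g\in\mathcal G$. He can do so \textbf{within $\ep_0$} if the returned score is always within $\ep_0$ of such a point.
\end{definition}

The procedure, including $n$ and $k$, may depend on $\theta$, and it may aim at whichever equilibrium is most convenient. By Theorem 3 of \citet{feffer}, every type can bid coarsely in a symmetric coarse beliefs equilibrium based on finitely many moments.

\section{Characterization}\label{sec:char}
\begin{definition}
The auction is \textbf{affine} if there are a positive function $\alpha$ and a continuous, strictly increasing function $w$ such that
\[u(s,\theta)=\alpha(\theta)\,[\,w(b(\theta))-w(s)\,]\qquad\text{on }\Omega.\]
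\end{definition}

\begin{theorem}\label{thm:main}
Let $N\ge2$.
\begin{enumerate}[(a)]
\item If the auction is affine, every type's equilibrium bid is a function of two moments fixed in advance, of orders $1$ and $N-1$. No type with $b(\theta)>s_0$ can bid coarsely using only moments of order less than $N-1$.
\item If the auction is not affine, there is a neighborhood of the most efficient type $\underline\theta$ in which no type can bid coarsely.
\end{enumerate}
\end{theorem}

Section \ref{sub:affine} treats part (a). Section \ref{sub:poly} gives an obstruction to computing a function from finitely many moments, and Section \ref{sub:cluster} applies it to bids. Section \ref{sub:test} turns to particular scoring rules.

\subsection{Strategizing in Affine Auctions}\label{sub:affine}
An affine auction is a first-price auction with values $X(\theta)=w(b(\theta))$ and bids $w(s)$. Let $G$ be the distribution function of $X$, and let $X^{\max}$ be the largest of $d$ independent values.

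\begin{proposition}\label{prop:affine}
Suppose the auction is affine and $b(\theta)>s_0$. Then $\BR(\theta,g)$ is the single score $s$ given by
\begin{equation}\label{eq:fpa}
w(s)=X(\theta)-\frac{\int_{w(s_0)}^{X(\theta)}G(x)^d\,dx}{G(X(\theta))^d}
=\frac{\E[X^{\max}\,\mathbb I_{X^{\max}\le X(\theta)}]}{G(X(\theta))^d}.
\end{equation}
No $(n,k)$-procedure with $k<d$ returns this score at every $g$.
\end{proposition}

Types with $b(\theta)=s_0$ can bid $s_0$, so Theorem \ref{thm:main}(a) follows.

\subsection{Finite Moments and Polynomials}\label{sub:poly}
If a density depends affinely on a parameter $z\in\R^D$, a moment of order $k$ is a polynomial in $z$ of degree at most $k$. I therefore call a function on $\R^D$ \emph{$(n,k)$-computable} if it is determined by the answers to $n$ adaptively chosen polynomial queries of degree at most $k$. Bids will be explicit only in a limit, so I need a wider class.

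\begin{definition}
A function $B$ on a subset of $\R^D$ is an \textbf{$(n,k)$-limit} if there are $(n,k)$-computable functions $f_\ell$ such that $f_\ell(z^\ell)\to B(z)$ whenever $z^\ell\to z$ and $z$ lies in that subset.
\end{definition}

A vector $z$ is \emph{increasing} if $z_1<\dots<z_D$.

\begin{proposition}\label{prop:poly}
Let $\Psi$ be bounded and monotone on an open interval $I$, and let $\mathcal N\subset I$ be countable. Fix $n$ and $k$. Suppose that, for every $D$, the function $\sum_{i=1}^D\Psi(z_i)$ is an $(n,k)$-limit on the increasing vectors in $(I\setminus\mathcal N)^D$. Then $\Psi$ is a polynomial.
\end{proposition}

The proof answers the queries so that many coordinates remain undetermined. The sum must then be constant on an algebraic set whose degree is bounded independently of $D$, and this forces $\Psi$ to be a polynomial.

\subsection{Clusters of Types}\label{sub:cluster}
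Sums of this form arise when rivals are almost identical. Let $\nu$ be a finite measure with positive masses on a \emph{bottom type}, whose break-even score is $a$, and on finitely many types $\tau^i$ with higher break-even scores. The total mass does not affect incentives, so I leave it unnormalized.

A \emph{profile} for $\nu$ consists of atomless measures $\mu_i$ of mass $\nu(\tau^i)$ with two properties. Their supports have as union an interval $[a,\bar s]$. Each $\mu_i$ is concentrated on the maximizers of $H^du(\cdot,\tau^i)$, where $H$ is the distribution function of $\sum_i\mu_i$ plus the bottom type's mass placed at $a$. I call $\bar s$ the \emph{top bid}.

Put $L=\frac1d\log u$, with $L=-\infty$ where $u\le0$. Let $\lambda_i$ be the maximum of $\log H+L(\cdot,\tau^i)$. Every score in $[a,\bar s]$ is optimal for some $\tau^i$, so
\begin{equation}\label{eq:env}
\log H(s)=\min_i\,\{\lambda_i-L(s,\tau^i)\}\qquad(a\le s\le\bar s).
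\end{equation}

\begin{lemma}\label{lem:transfer}
Let $\nu_z$ be such measures on a fixed set of types, with constant total mass and with masses affine in $z$, where $z$ ranges over a compact set $Z$. Suppose that $b(\theta)>a$ and that $\theta$ can bid within $\ep_0\ge0$ by an $(n,k)$-procedure. For every $\delta>0$ there is an $(n,k)$-computable function whose value at each $z\in Z$ is within $\ep_0+\delta$ of a best response of $\theta$ to a profile for some $\nu_{z'}$, with $z'\in Z$ and $|z'-z|\le\delta$.
\end{lemma}

Now let $x\mapsto\tau_x$ be a line segment of types along which no coordinate increases and the last one strictly decreases. I abbreviate $u(s,\tau_x)$ to $u(s,x)$, and likewise for $L$ and $b$. Fix an interior $x$ such that $u$ is differentiable at $(s,x)$ for almost every $s\in(s_0,b(x))$. Let $a<t$ be two such scores, and put
\[Y(s)=u(s,x)^{-1/d},\qquad F(s)=\partial_xL(s,x).\]
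For $Y(a)=z_0<z_1<\dots<z_D<z_{D+1}=Y(t)$, the \emph{cluster} $\nu_{\ep,z}$ puts mass $z_0$ on a bottom type with break-even score $a$, and mass $z_{i+1}-z_i$ on $\tau_{x+\ep i}$ for $i=0,\dots,D$. Let $F^\uparrow$ be the nondecreasing rearrangement of $F\circ Y^{-1}$ on $(Y(a),Y(t))$, and define the bounded monotone function
\begin{equation}\label{eq:psi}
\Psi=(F(t)-F^\uparrow)^+-(F(a)-F^\uparrow)^+.
\end{equation}

\begin{lemma}\label{lem:cluster}
Let $\ep\downarrow0$ and $z^\ep\to z$, where $z_1<\dots<z_D$ are continuity points of $F^\uparrow$. The top bids of any profiles for $\nu_{\ep,z^\ep}$ satisfy
\[\frac{\log Y(\bar s)-\log Y(t)}{\ep}\longrightarrow\sum_{i=1}^D\Psi(z_i).\]
Moreover, $\log H=\log Y+O(\ep)$ on $[a,\bar s]$.
\end{lemma}

A sufficiently strong type responds to a cluster by bidding $\bar s$. If he can bid coarsely, Proposition \ref{prop:poly} makes $F$ a polynomial in $Y$. This is a differential equation for $u$. It is linear when $N=2$, and a second cluster rules out its nonlinear terms when $N\ge3$. The result is the following.

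\begin{proposition}\label{prop:converse}
Suppose $\theta$ can bid coarsely. Let $\theta'$ be an interior type that exceeds $\theta$ in every coordinate. Then $u(\cdot,\theta')$ is a positive affine transformation of $u(\cdot,\theta)$ on $[s_0,b(\theta')]$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The conclusion of Proposition \ref{prop:converse} can be written as
\[\frac{u(s,\theta')}{u(s_0,\theta')}=\frac{u(s,\theta)-u(b(\theta'),\theta)}{u(s_0,\theta)-u(b(\theta'),\theta)}\qquad(s_0\le s\le b(\theta')).\]
Suppose types arbitrarily close to $\underline\theta$ can bid coarsely. By continuity, the identity holds for $\theta=\underline\theta$ and every interior $\theta'$, and then for every $\theta'$ with $b(\theta')>s_0$. So the auction is affine with $w=-u(\cdot,\underline\theta)$.
\end{proof}

\subsection{Testing a Scoring Rule}\label{sub:test}
Suppose $u$ is smooth on $\Omega$. The auction is affine exactly when $u_s(s,\theta)/u_s(s,\underline\theta)$ is constant in $s$, that is, when
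\begin{equation}\label{eq:test}
u_{ss}/u_s\ \text{ does not depend on $\theta$ on $\Omega$.}
\end{equation}
Suppose further that $\theta=(m,f)$ and $u=v(s,m)-f$. For a given $m$ and coordinate $m_i$, define $\chi$ by $\chi(v(s,m))=\partial_{m_i}v(s,m)$. Differentiating gives
\begin{equation}\label{eq:chi}
\partial_{m_i}(u_{ss}/u_s)=\chi''(v)\,v_s .
\end{equation}
With costs $mq^\eta+f$, the function $-\chi$ is break-even effort $q^\eta$ as a function of fixed cost. So \eqref{eq:test} recovers the linearity test in Proposition 4 of \citet{feffer}, applied to fixed costs up to $v(s_0,m)$.

Quasilinear rules are affine for all costs. With costs $mq^\eta+f$ and $\eta>1$, the ratio rule $-p/q$ has $u_{ss}/u_s=1/((\eta-1)s)$ where optimal quality is interior, and $u_{ss}=0$ where the cap $q\le1$ binds strictly. It is therefore affine if the cap never binds. It is not affine if, at some score above $s_0$, the cap binds strictly for one profitable type and is slack for another.

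For the quality discount rule $-p(\bar Q-q)$, take $\eta=2$ and let fixed costs be small relative to $m$. Optimal quality is then interior and $u$ is smooth on $\Omega$. Break-even quality solves $f=m(2\bar Qq-3q^2)$, so $q^2$ is not linear in $f$ and the auction is not affine.

\section{Approximate Bids}\label{sec:gap}
Theorem \ref{thm:main} leaves open whether additional moments at least bring a seller closer to his bid. With an additive fixed cost, the worst-case error stays bounded away from zero.

\begin{theorem}\label{thm:gap}
Let $N\ge2$, and let $u=v(s,m)-f$ be smooth on $\Omega$, with $m\in\R^{r-1}$. Suppose the auction is not affine.
\begin{enumerate}[(a)]
\item There are $\ep_0>0$ and a nonempty open set of types none of which can bid coarsely within $\ep_0$.
\item There are $g\in\mathcal G$ and $m$ such that $f\mapsto\BR((m,f),g)$ has no continuous selection.
\end{enumerate}
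\end{theorem}

The constant $\ep_0$ does not depend on $n$ or $k$. To see where it comes from, suppose rivals of type $\tau$ mix over an interval of scores. If the auction is not affine, $\tau$ and $\theta$ can be chosen so that the logarithm of $\theta$'s payoff is strictly convex on that interval. Then $\theta$ bids at one of its ends. The interval begins at the top bid of the weaker rivals, so an arbitrarily small change in that bid can move $\theta$ from one end to the other. The next result shows that finitely many moments cannot tell which end is better.

\begin{proposition}\label{prop:sign}
Let $\Psi$ be smooth, but not a polynomial, on an open interval $I$. For all $n$ and $k$ there are $D$ and $c$ such that the sign of $\sum_{i=1}^D\Psi(z_i)-c$ is not an $(n,k)$-limit on the increasing vectors in $I^D$ at which it is nonzero.
\end{proposition}

\section{Discussion}
\textbf{Number of participants.} With ordinary moments ($k=1$), Theorem \ref{thm:main} says that no first-score auction with three or more sellers can be played coarsely. Once moments of $N-1$ draws are allowed, the coarse auctions are the same for every $N$. Higher orders add nothing.

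\textbf{Which types need precise beliefs.} Suppose $u$ is real-analytic on $\Omega$ and one interior type can bid coarsely. Proposition \ref{prop:converse} gives $\nabla_\theta(u_{ss}/u_s)=0$ on an open set, and hence everywhere. So in an analytic auction that is not affine, no interior type can bid coarsely.

\textbf{Limitations.} The results concern symmetric equilibria, and a seller's $n$ and $k$ may not vary with the distribution. Theorem \ref{thm:gap} measures error in scores. The types in its proof are almost indifferent between two distant bids, so it gives no lower bound on lost profit. Finally, I do not claim that a seller who needs infinitely many moments must learn the whole distribution.

\appendix
\section{Proofs from Section \ref{sec:model}}
The following lemma is used both for existence and for passing to finitely supported distributions.

\begin{lemma}\label{lem:limit}
Let $\sigma_\ell\to\sigma$ weakly be probability measures on $\Omega$, with score distribution functions $H_\ell$ and $H$. Let $S_\ell$ be sets that become dense in $[s_0,b(\underline\theta)]$. Call $(s,\theta)$ $\ell$-optimal if $s$ maximizes $H_\ell(s-)^du(s,\theta)$ over $S_\ell\cap[s_0,b(\theta)]$, and suppose that $\sigma_\ell$-almost every pair is $\ell$-optimal.
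\begin{enumerate}[(i)]
\item If $(s,\theta)$ is a limit of $\ell$-optimal pairs, then $s$ maximizes $H^du(\cdot,\theta)$. This applies to every point in the support of $\sigma$.
\item For every $s$, the set $\{s\}\times\{\theta:u(s,\theta)>0\}$ is $\sigma$-null.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $s_\ell\to s$, then $\limsup H_\ell(s_\ell-)\le H(s)$, with convergence when $H$ is continuous at $s$. Since $u(s,\theta)\ge0$, we get $H(s)^du(s,\theta)\ge H(s')^du(s',\theta)$ for every continuity point $s'\in(s_0,b(\theta))$. Right-continuity extends this to $[s_0,b(\theta))$. Other scores earn at most zero.

(ii) Otherwise, for some $\beta>0$, the set $\{s\}\times\{u(s,\cdot)>\beta\}$ has mass above $\beta$. Fix $\delta>0$. For large $\ell$, the pairs $(s',\theta)$ with $|s'-s|<\delta$ and $u(s,\theta)>\beta$ have $\sigma_\ell$-mass above $\beta$. So some $\ell$-optimal pair among them has $H_\ell(s+\delta)-H_\ell(s'-)>\beta$. Moving to a score of $S_\ell$ in $(s+\delta,s+2\delta)$ raises $H_\ell(\cdot-)^d$ by at least $\beta^d$, and it lowers $u$ by an amount that vanishes with $\delta$. For small $\delta$ this contradicts optimality.
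\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Let $S_\ell$ be finite grids containing $s_0$, with mesh tending to zero. Map each score distribution on $S_\ell$ to the set of score distributions generated when types drawn from $g$ mix over their $\ell$-optimal bids. This correspondence has nonempty convex values and a closed graph. Kakutani's theorem therefore gives measures $\sigma_\ell$ as in Lemma \ref{lem:limit}, and we take a weak limit. The level sets of $b$ are null, so $H$ is continuous by (ii). By (i), the limit is an equilibrium.

Now consider any equilibrium. Almost every bid wins with positive probability, so $s\le b(\theta)$ almost surely. A type with $u(s,\theta)>0$ never bids at an atom $s$, because a slightly higher score is better. Hence $H$ is continuous. Suppose the lowest point of its support were below $s_0$. Bids near that point would earn almost nothing, while a fixed score between it and $s_0$ would earn every type an amount bounded away from zero. So bids lie in $\Omega$. Finally, $H(s)\ge\mathbb P(b<s)>0$ for $s>s_0$.
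\end{proof}

\section{Proofs from Section \ref{sub:affine}}
\begin{proof}[Proof of Proposition \ref{prop:affine}]
The formula follows from the usual envelope argument. In equilibrium, a seller with value $x$ maximizes $H(s)^d(x-w(s))$. Best responses are monotone in $x$, and both $G$ and $H$ are continuous. So almost every value $x$ wins with probability $G(x)^d$, and the maximum is $\int_{w(s_0)}^xG^d$. This function is continuously differentiable, so every best response wins with probability $G(x)^d$. Equation \eqref{eq:fpa} follows.

For the second claim, fix $g_0\in\mathcal G$ with value distribution $G_0$. Take nonzero smooth functions $\phi_1,\dots,\phi_D\ge0$ with disjoint supports in $(0,G_0(X(\theta)))$. For small $z$, the density $g_0\cdot(1+\sum_iz_i\phi_i'(G_0(X)))$ lies in $\mathcal G$ and has value distribution $G_0+\sum_iz_i\phi_i(G_0)$. The denominator in \eqref{eq:fpa} does not depend on $z$, so the bid determines the integral there. That integral has the form $B(z)=\sum_iB_i(z_i)$, where each $B_i$ is a polynomial of degree exactly $d$.

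Suppose $B$ agrees with an $(n,k)$-computable function on a ball, where $k<d$ and $D>2n$. Go through the queries in order, starting from the ball. Whenever a query is nonconstant on the current connected manifold, pass to a small piece of one of its regular level sets. At the end, $B$ is constant on a manifold cut out by at most $n$ polynomials $p_l$ of degree at most $k$, with independent gradients. On this manifold $\nabla B=\sum_l\lambda_l\nabla p_l$ for smooth functions $\lambda_l$. By the constant rank theorem, $\lambda$ is constant on a submanifold of dimension at least $D-2n>0$.

For fixed $\lambda$, however, the $i$th equation sets $z_i^{d-1}$ equal to a polynomial of lower total degree. The quotient of the polynomial ring by these $D$ equations is finite-dimensional, so they have finitely many solutions. This is a contradiction.
\end{proof}

\section{Proofs from Section \ref{sub:poly}}\label{app:poly}
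Fix $(n,k)$-computable functions $f_\ell$ on $\R^D$ and put $\Delta=k^n$. I pass to subsequences without changing notation. I use three standard facts about an irreducible complex affine variety $Z$; see \citet{heintz} for the degree bounds.
\begin{itemize}
\item If a polynomial $p$ is nonconstant on $Z$, each component of $Z\cap\{p=0\}$ has dimension $\dim Z-1$ and degree at most $\deg p\cdot\deg Z$.
\item The closure of a linear image of $Z$ is irreducible and has degree at most $\deg Z$.
\item If $Z$ is a hypersurface, it is the zero set of a polynomial of degree $\deg Z$.
\end{itemize}
Say that an analytic function $h(y)$ \emph{has degree at most $\Delta$} if $R(y,h(y))=0$ for a nonzero polynomial $R(y,\omega)$ of total degree at most $\Delta$. This property passes to limits, because the coefficients of $R$ can be normalized.

\begin{definition}
A \textbf{stage-$i$ chart} consists of a set $J$ of free indices, a polydisc $U\subset\mathbb C^J$ with real center, and holomorphic maps $\gamma^\ell:U\to\mathbb C^D$ that are real at real points and converge locally uniformly to a map $\gamma$. They must satisfy the following.
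\begin{enumerate}[(i)]
\item $\gamma^\ell_j(y)=y_j$ for $j\in J$, and all but $i$ of the other coordinates are constant.
\item $\gamma^\ell(U)$ lies in an irreducible variety of dimension $|J|$ and degree at most $k^i$.
\item The first $i$ queries of $f_\ell$ have the same answers at $\gamma^\ell(y)$ for all real $y$.
\end{enumerate}
\end{definition}

The identity is a stage-$0$ chart. If the $f_\ell$ exhibit $B$ as an $(n,k)$-limit, then on a stage-$n$ chart $B\circ\gamma$ is constant wherever it is defined.

For a nonconstant polynomial $p$, the function $p\circ\gamma^\ell$ has degree at most $k^i\deg p$. To see this, take the graph of $p$ over the variety in (ii) and project it to the free coordinates and the value of $p$. In particular, every coordinate of $\gamma$ has degree at most $\Delta$. Note also that shrinking $U$ around a real point, or freezing a free coordinate at a real value, gives another stage-$i$ chart.

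The next lemma advances a chart by one query. Its compactness step is a qualitative form of the Bernstein inequalities for algebraic functions in \citet{ry}.

\begin{lemma}\label{lem:step}
Take a stage-$i$ chart with $i<n$. Along a subsequence, either it is a stage-$(i+1)$ chart, or there is a nonconstant holomorphic function $h$ on $U$, real at real points and of degree at most $\Delta$, with the following property. If $y^0$ is real and $\partial_jh(y^0)\ne0$, then solving $h(y)=h(y^0)$ for $y_j$ near $y^0$ and substituting in $\gamma$ gives the limit map of a stage-$(i+1)$ chart.
\end{lemma}
\begin{proof}
By (iii), the next query of $f_\ell$ is a single polynomial $p_\ell$. If $p_\ell\circ\gamma^\ell$ is constant for infinitely many $\ell$, the first case holds. Otherwise let $h_\ell$ be a real affine rescaling of it that vanishes at the center and has maximum modulus $1$ on the closed polydisc $U'$ of half the radii. Choose polynomials $R_\ell\to R\ne0$ of degree at most $\Delta$ with $R_\ell(y,h_\ell(y))=0$. Let $\Sigma$ be the zero set of the leading coefficient of $R$ in $\omega$.

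The set $U\setminus\Sigma$ is connected, so each compact subset of it lies in a compact connected $W\subset U\setminus\Sigma$ that meets $U'$. Choose $T>1$ such that $R\ne0$ on $W\times\{|\omega|=T\}$. For large $\ell$ the same holds for $R_\ell$, so $|h_\ell|\ne T$ on $W$. By connectedness, $|h_\ell|<T$ on $W$. Through each point of $\Sigma\cap U$ there is a small complex disc whose boundary misses $\Sigma$. The maximum principle on its translates bounds $h_\ell$ near that point. By Montel's theorem, $h_\ell\to h$ locally uniformly on $U$, and the normalization makes $h$ nonconstant.

If $\partial_jh(y^0)\ne0$, the implicit function theorem solves $h_\ell(y)=h_\ell(y^0)$ for $y_j$ on a polydisc that does not depend on $\ell$, and the solutions converge. Substituting them in $\gamma^\ell$ makes $p_\ell$ constant, which gives (i) and (iii). The new image lies in one component of a level set of $p_\ell$ on the old variety, which gives (ii).
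\end{proof}

\begin{lemma}\label{lem:block}
Let $D=M(\Delta+1)^n$, let $z_*$ lie in an open interval $I$, and let $O$ be a dense open subset of $I$ with a countable set removed. There is a stage-$n$ chart with center $(z_*,\dots,z_*)$ whose free indices form a block of $M$ consecutive integers. At the center, the other coordinates of $\gamma$ lie in $O$ and increase strictly. They are below $z_*$ to the left of the block and above $z_*$ to its right.
\end{lemma}
\begin{proof}
Start from the identity. We keep these properties while dividing the length of the block by $\Delta+1$ at each stage.

Let $h$ be given by Lemma \ref{lem:step}, normalized to vanish at the center. Divide its equation $R$ by a power of $\omega$ so that $R(y,0)\not\equiv0$. Then $R(y,0)$ is an analytic multiple of $h$, so $h$ vanishes at the center to order at most $\Delta$. Its Taylor series therefore has a nonzero term in at most $\Delta$ variables. Split the block into $\Delta+1$ equal consecutive parts, and choose a part $J'$ that contains none of these variables. If $y_j$ is one of the variables, then $\partial_jh$ does not vanish identically on the real subspace $V=\{y_l=z_*\text{ for }l\in J'\}$.

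Choose $y^0\in V$ near the center, with its coordinates outside $J'$ in $O$ and in the required order. These conditions describe a set of positive measure in $V$. Almost every such $y^0$ has $\partial_jh(y^0)\ne0$. Almost every one also keeps the earlier non-free coordinates in $O$, because each of them is either constant on $V$ or avoids a given countable set almost everywhere. Now eliminate $y_j$ and freeze the remaining coordinates outside $J'$.

In the first case of Lemma \ref{lem:step}, choose any part $J'$ and only freeze.
\end{proof}

An \emph{$(n,\Delta)$-graph} is a real-analytic map $\gamma$ from a ball in $\R^J$ to $\R^D$ such that $\gamma_j(y)=y_j$ for $j\in J$, at most $n$ other coordinates are nonconstant, and each has degree at most $\Delta$. In the next lemma $\Delta$ may be any positive integer.

\begin{lemma}\label{lem:rank}
Let $B$ be continuously differentiable and constant on an $(n,\Delta)$-graph $\gamma$, and put $E=n\Delta^2$.
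\begin{enumerate}[(a)]
\item There is $y^0$ such that, for every $\xi\in\R^J$, the functions $t\mapsto(\partial_jB)(\gamma(y^0+t\xi))$, $j\in J$, span a space of dimension at most $E$ near $t=0$.
\item If $B=\sum_j\Psi(z_j)$, where $\Psi$ is smooth and its first $E+1$ derivatives never vanish, then $|J|\le E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For each nonconstant $\gamma_l$ with $l\notin J$, take a real equation $R_l$ of least degree. Then $\partial_\omega R_l(y,\gamma_l(y))\not\equiv0$, and we choose $y^0$ where all these functions are nonzero. Implicit differentiation gives
\[\partial_jB=\sum_l\frac{\partial_lB}{\partial_\omega R_l}\,\partial_jR_l\qquad(j\in J).\]
Along the line, $\partial_jR_l$ is a polynomial in $(t,\gamma_l)$ of degree below $\Delta$. There are at most $\Delta^2$ such monomials for each $l$, and the fraction does not depend on $j$.

(b) Suppose $J$ has $E+1$ elements, which we label $0,\dots,E$. By (a), the functions $\Psi'(y_j^0+t\xi_j)$ are linearly dependent for every $\xi$. Their Wronskian at $t=0$ is $\det\big(\Psi^{(i+1)}(y^0_j)\,\xi_j^i\big)_{i,j=0}^E$. As a polynomial in $\xi$, it contains $\prod_j\xi_j^j$ with coefficient $\prod_j\Psi^{(j+1)}(y^0_j)\ne0$. This is a contradiction.
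\end{proof}

If a smooth $\Psi$ is not a polynomial, then for every $E$ its first $E+1$ derivatives are all nonzero on some subinterval. Indeed, $\Psi^{(E+1)}$ is nonzero on some interval, and there the lower derivatives have finitely many zeros.

\begin{proof}[Proof of Proposition \ref{prop:poly}]
Apply Lemma \ref{lem:block} with $O$ disjoint from $\mathcal N$. For almost every increasing $y$ near the center, $\gamma(y)$ is increasing and has no coordinate in $\mathcal N$. For these $y$,
\begin{equation}\label{eq:fe}
\sum_{j\in J}\Psi(y_j)+\sum_l\Psi(\gamma_l(y))=\text{constant},
\end{equation}
where $l$ runs over the nonconstant coordinates outside $J$, of which there are at most $n$. We use \eqref{eq:fe} three times.

\emph{Step 1: $\Psi$ is smooth on a dense open set.} This step uses the averaging device familiar from functional equations \citep{jarai}. Take $M=n+1$. There is $j\in J$ such that no $\gamma_l$ depends on $y_j$ alone. Choose an increasing $y^0$ near the center at which every $\gamma_l$ has a nonzero derivative in some variable other than $y_j$. Integrate \eqref{eq:fe} against a smooth probability density in the other variables, with small support around $y^0$.

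In the $l$th term, use $\gamma_l$ as one of the variables of integration. The dependence on $y_j$ then lies in a smooth kernel, so that term is smooth in $y_j$. Hence $\Psi$ agrees with a smooth function almost everywhere near $y_j^0$, and by monotonicity it agrees everywhere there. The point $y_j^0$ is arbitrarily close to $z_*$, which was arbitrary.

\emph{Step 2: $\Psi$ is smooth.} Take $M=1$, any $z_*$, and $O$ inside the set from Step 1. The second sum in \eqref{eq:fe} is smooth near $z_*$, so $\Psi$ is too.

\emph{Step 3: $\Psi$ is a polynomial.} If not, restrict $I$ to an interval where the first $n\Delta^2+1$ derivatives are nonzero, and take $M=n\Delta^2+1$. Then \eqref{eq:fe} contradicts Lemma \ref{lem:rank}(b).
\end{proof}

The case $N\ge3$ needs one more obstruction.

\begin{lemma}\label{lem:frac}
Let $0<j<d$ be integers. Put $\beta=1+j/d$ and $A_i=z_1^d+\dots+z_i^d$, with $A_0=0$. For all $n$ and $k$ there is $D$ such that
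\[B^*(z)=\sum_{i=1}^Dz_i^{-j}\,(A_i^\beta-A_{i-1}^\beta)\]
is not an $(n,k)$-limit on the increasing vectors in $(0,1)^D$.
\end{lemma}
\begin{proof}
Otherwise, by Lemma \ref{lem:block}, $B^*$ is constant on an $(n,\Delta)$-graph whose free indices form a block of length $2E+5$, where $E=n\Delta^2$. In Lemma \ref{lem:rank}(a), move only the middle coordinate $i_0$. Since $A_{i_0}-A_{i_0-1}$ varies, so does one of $A_{i_0-1}$ and $A_{i_0}$. Let $J'$ be the $E+2$ free indices on the corresponding side of $i_0$. For $i\in J'$, the coordinate $z_i$ is constant along the line. So the sums $A_{i-1}$ and $A_i$ are translates of one nonconstant function of $t$, with distinct shifts for distinct indices.

For $i\in J'$,
\[\partial_iB^*=-jz_i^{-j-1}(A_i^\beta-A_{i-1}^\beta)+\sum_{l\in J'}a_{il}A_l^{\beta-1}+z_i^{d-1}\Lambda(t).\]
Here the $a_{il}$ are constants, and $\Lambda$ collects the terms of $B^*$ to the right of $J'$ and does not depend on $i$. Since $\beta$ is not an integer, the functions $(x+a)^\beta$ and $(x+a)^{\beta-1}$ for distinct $a$ are linearly independent, as their branch points show. So the $\partial_iB^*$ span at least $|J'|-1=E+1$ dimensions. This contradicts Lemma \ref{lem:rank}(a).
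\end{proof}

\section{Proofs from Section \ref{sub:cluster}}
\begin{lemma}\label{lem:profile}
Suppose $g_\ell\in\mathcal G$ converges weakly to the normalization of $\nu$, and $\theta_\ell\to\theta$ with $b(\theta)>a$. Then every limit point of scores $s_\ell\in\BR(\theta_\ell,g_\ell)$ maximizes $H^du(\cdot,\theta)$ for some profile for $\nu$.
\end{lemma}
\begin{proof}
Take a weak limit of the corresponding equilibria. By Proposition \ref{prop:exist} and Lemma \ref{lem:limit}(i), it is enough to show that this limit, rescaled, is a profile. Let $s'$ be the lowest score in its support. If $s'<a$, then $H(s')=0$ by Lemma \ref{lem:limit}(ii). A type bidding $s'$ would then earn zero, although scores in $(s',a)$ earn him a positive amount. So $s'=a$ and the bottom type bids $a$.

The other types earn a positive amount, so their bids are atomless by Lemma \ref{lem:limit}(ii). The support has no gap, because a type at the upper end of a gap would gain by lowering his score.
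\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
Normalize $\nu_z$, spread each atom uniformly over its $1/\ell$-neighborhood in $\Theta$, and mix with weight $1/\ell$ on the uniform density. This gives $g_{\ell,z}\in\mathcal G$, affine in $z$. The score that the procedure returns at $g_{\ell,z}$ is an $(n,k)$-computable function of $z$. If the claim failed for every $\ell$, at points $z^\ell$, we could assume $z^\ell\to z'\in Z$. Lemma \ref{lem:profile}, applied to $\nu_{z'}$, would then give a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cluster}]
Fix $t^+\in(t,b(x))$, and on $[a,t^+]$ write
\[L(s,x+\ep i)=-\log Y(s)+\ep F_i^\ep(s).\]
The functions $F_i^\ep$ are uniformly bounded. They converge to $iF$ almost everywhere, and also at $a$. With $p_i=\lambda_i/\ep$, equation \eqref{eq:env} becomes
\begin{equation}\label{eq:exp}
\log H(s)=\log Y(s)-\ep\max_i\{F_i^\ep(s)-p_i\}\qquad(a\le s\le\min\{\bar s,t^+\}).
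\end{equation}
The maximum is zero at $a$, because $H(a)=Y(a)$. It is therefore bounded throughout, and $\log H=\log Y+O(\ep)$. Since $H(\bar s)=Y(t)$ and $Y$ is bi-Lipschitz, $\bar s=t+O(\ep)$. Each $i$ attains the maximum somewhere, so the $p_i$ are bounded.

By \eqref{eq:env}, $H$ is Lipschitz uniformly in $\ep$, so the $\mu_i$ have uniformly bounded densities. Pass to a subsequence along which the $p_i$ converge and the densities converge weak$^*$, and keep the same names for the limits. Then $\sum_i\mu_i=dY$ on $[a,t]$. Before the limit, the function
\[\max_l\{F_l^\ep-p_l\}-(F_i^\ep-p_i)\]
has integral zero against $\mu_i$, and it converges in $L^1$. So in the limit $\mu_i$ is concentrated where $l=i$ maximizes $lF-p_l$.

Put $q_i=p_i-p_{i-1}$, with $q_0=-\infty$ and $q_{D+1}=\infty$. Then $q_i\le F\le q_{i+1}$ holds $\mu_i$-almost everywhere. Every $\mu_i$ is nonzero, so the $q_i$ are nondecreasing, and
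\[dY(F<q_i)\le z_i-z_0\le dY(F\le q_i).\]
Hence $q_i=F^\uparrow(z_i)$. Monotonicity of the $q_i$ also gives $\max_i\{i\omega-p_i\}=-p_0+\sum_{i=1}^D(\omega-q_i)^+$ for every real $\omega$.

Finally, $F_i^\ep(\bar s)\to iF(t)$, because $L$ is differentiable at $(t,x)$ and $\bar s=t+O(\ep)$. Evaluating \eqref{eq:exp} at $\bar s$ and at $a$ and subtracting gives the stated limit. It does not depend on the subsequence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:converse}]
Let $\theta$ use an $(n,k)$-procedure, and put $\tau_x=\theta'+x(\theta-\theta')$ for $x\in[0,1]$. The function $u(s,x)$ is Lipschitz on $\{s_0\le s\le b(x)\}$. After changing constants, the slopes of $u$ in $x$ and in $-s$ lie in $[\kappa,K]$. By the theorems of Rademacher and Fubini, Lemma \ref{lem:cluster} applies at almost every $x\in(0,1)$. Fix such an $x$ for Steps 1 and 2. Wherever $F$ is defined,
\begin{equation}\label{eq:growth}
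\kappa Y^d\le dF\le KY^d,
\end{equation}
and $Y(s)\to\infty$ as $s\uparrow b(x)$.

\emph{Step 1: if $t$ is near $b(x)$ and $\ep$ is small, the only best response of $\theta$ to a cluster is $\bar s$.} He maximizes $\log H+L(\cdot,1)$ over $[a,\bar s]$. The function $L(\cdot,1)$ is bounded and Lipschitz on $[s_0,b(x)]$, because $b(1)>b(x)$. By \eqref{eq:env}, to the right of any score $t_0<b(x)$ the slope of $\log H$ on $[a,\bar s]$ is at least $\kappa/(d\,u(t_0,x+\ep D))$. Fix $t_0$ near $b(x)$. For small $\ep$, the objective then increases strictly from $\max\{a,t_0\}$ to $\bar s$. To the left of $t_0$ we have $\log H\le\log Y(t_0)+O(\ep)$, while $\log H(\bar s)=\log Y(t)$. So $\bar s$ beats these scores too once $t$ is near $b(x)$. How near $t$ must be does not depend on $a$ or $D$.

\emph{Step 2: $F$ is a polynomial in $Y$.} Apply Lemma \ref{lem:transfer} to the clusters, with $\ep_0=0$, with $\delta=\ep^2$, and with compact sets $Z$ that exhaust the increasing vectors as $\ep\downarrow0$. By Step 1 and Lemma \ref{lem:cluster}, the function $\Psi$ in \eqref{eq:psi} satisfies the hypothesis of Proposition \ref{prop:poly}, with $\mathcal N$ the set of discontinuities of $F^\uparrow$. So $\Psi$ is a polynomial.

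Given $a$, take $t$ close to $b(x)$. By \eqref{eq:growth}, the values of $F$ at and near $t$ exceed its values at and near $a$. So $F(t)-\Psi$ is the truncation of $F^\uparrow$ to $[F(a),F(t)]$, and it is not constant. A nonconstant polynomial has no flat piece. Hence $F(a)<F<F(t)$ almost everywhere on $(a,t)$, and $F^\uparrow$ is a polynomial.

Letting $a$ and $t$ vary, we find that $F(a)<F(s)$ for almost all pairs $a<s$. Thus $F$ agrees almost everywhere with a nondecreasing function, and $F\circ Y^{-1}=F^\uparrow$ almost everywhere. Polynomials obtained on overlapping intervals coincide. So $F$ is a single increasing polynomial in $Y$ on $(s_0,b(x))$, and by \eqref{eq:growth} its degree is $d$.

Since $u_x=d\,uF$, we have shown that
\begin{equation}\label{eq:ode}
u_x=\sum_{j=0}^dc_j(x)\,u^{j/d}\qquad\text{almost everywhere.}
\end{equation}
The right side lies in $[\kappa,K]$ for $0<u<u(s_0,0)$. So the $c_j$ are bounded measurable functions and $c_0\ge\kappa$. By continuity in $s$, the integrated form of \eqref{eq:ode} holds for every $s$. Integrating $F$ over $x$ also shows that $L(s,x')-L(s,x)$ increases strictly in $s\in[s_0,b(x))$ when $x<x'$. Consequently, in any profile for types on the segment, types with higher $x$ bid higher.

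\emph{Step 3: $c_j=0$ almost everywhere for $0<j<d$.} Multiplying $u$ by $\exp(-\int_0^xc_d)$ does not change incentives, and a bi-Lipschitz change of $x$ only relabels types. For this step we may therefore assume $c_d=0$ and $c_0=1$. Suppose the claim is false, and let $j$ be the least index for which it fails. Let $x_0$ be an interior Lebesgue point of $c_j$ with $c_j(x_0)\ne0$.

Put $x_i=x_0+\ep i$. For $0=z_0<z_1<\dots<z_D<z_{D+1}=1$, give type $x_i$ the mass $z_{i+1}-z_i$, with $x_0$ as the bottom type. In a profile, let $s_i$ be the score at which $H=z_i$, for $1\le i\le D$. Because types are sorted, $s_i$ is optimal for both $x_{i-1}$ and $x_i$. So the function
\[\pi(x)=z_i^d\,u(s_i,x)\qquad(x_{i-1}\le x\le x_i)\]
is continuous, with $\pi(x_0)=0$ and $\pi(x_D)=u(\bar s,x_D)$. By \eqref{eq:ode},
\[\pi'=z_i^d+\sum_{l=j}^{d-1}c_l(x)\,z_i^{d-l}\pi^{l/d}\qquad(x_{i-1}\le x\le x_i).\]
Use the notation of Lemma \ref{lem:frac}. Since $\pi=O(\ep)$, we have $\pi(x_{i-1}+\ep\xi)=\ep(A_{i-1}+\xi z_i^d)+O(\ep^\beta)$ for $\xi\in[0,1]$. Substituting this back and integrating gives, uniformly in $z$,
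\[u(\bar s,x_D)=\ep A_D+\frac{c_j(x_0)}{\beta}\,\ep^\beta B^*(z)+o(\ep^\beta).\]

By \eqref{eq:env}, the slope of $\log H$ is at least a constant times $1/\ep$, so $\theta$ again bids $\bar s$. Apply Lemma \ref{lem:transfer} with $\delta=\ep^2$, which is $o(\ep^\beta)$, and spend one more query on the polynomial $A_D$. This shows that $B^*$ is an $(n+1,\max\{k,d\})$-limit for every $D$, contrary to Lemma \ref{lem:frac}.

\emph{Step 4.} Equation \eqref{eq:ode} now reads $u_x=c_0(x)+c_d(x)u$. Its coefficients do not depend on $s$. Solving it from $x=0$ to $x=1$ shows that $u(s,1)$ is an increasing affine function of $u(s,0)$ on $[s_0,b(0)]$.
\end{proof}

\section{Proofs from Section \ref{sec:gap}}
\begin{proof}[Proof of Proposition \ref{prop:sign}]
Put $\Delta=k^n$, $E=n\Delta^4$ and $D=E+n+1$. Shrink $I$ so that the first $E+1$ derivatives of $\Psi$ never vanish. Let $B=\sum_i\Psi(z_i)$, fix an increasing $z^0$, and put $c=B(z^0)$. Suppose that functions $f_\ell$ exhibit the sign of $B-c$ as an $(n,k)$-limit.

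We construct charts such that, at the center, $B\circ\gamma$ equals $c$ and has nonzero gradient. The identity near $z^0$ is such a chart at stage $0$. Such a chart at stage $n$ gives a contradiction, since $B\circ\gamma-c$ takes both signs on it.

Take such a chart at stage $i<n$. In the first case of Lemma \ref{lem:step} there is nothing to do, so let $h$ be as in the second case. Let $\Gamma$ be a small connected piece of the real hypersurface $\{B\circ\gamma=c\}$ around the center. If $h$ is not constant on $\Gamma$, the gradients of $h$ and $B\circ\gamma$ are independent at some $y^0\in\Gamma$. Applying the lemma at $y^0$ gives the next chart.

It remains to rule out that $h$ equals a constant $h_0$ on $\Gamma$. In that case, take a real equation for $h$, remove any factors $\omega-h_0$, and set $\omega=h_0$. This gives a nonzero polynomial of degree at most $\Delta$ that vanishes on $\Gamma$. Let $p$ be such a polynomial of least degree. Then some $\partial_jp$ is nonzero at some point of $\Gamma$. Near that point, $\Gamma$ is obtained by solving $p=0$ for $y_j$.

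Let $R_l$ be a real equation of least degree for $\gamma_l$. It is irreducible and involves $\omega$, so it is coprime to $p$. Their resultant in $y_j$ is nonzero and has degree at most $\Delta^2$. So the restriction of $\gamma$ to $\Gamma$ is locally an $(n,\Delta^2)$-graph. It has at least $D-n=E+1$ free coordinates, and $B$ is constant on it. This contradicts Lemma \ref{lem:rank}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Each set $\{\theta:b(\theta)\ge s\}$ is star-shaped about $\underline\theta$. So by \eqref{eq:test} and \eqref{eq:chi}, there are an interior $m$, a coordinate $m_i$ and a score $s^*\in(s_0,b(m,\underline f))$ such that $\chi''(v^*)\ne0$, where $v^*=v(s^*,m)$. Fix
\[\underline f<f_0<f_1<f_2<\min\{\bar f,v^*\},\qquad\theta^\circ=(m,f_0).\]
The ratio $u/|u_s|=(v-f)/|v_s|$ decreases in $f$ at a rate bounded away from zero. Hence $L(\cdot,\theta)-L(\cdot,\theta')$ increases strictly on $[s_0,b(\theta'))$ whenever $\theta$ is near $\theta^\circ$ and $\theta'$ is near $(m,f_1)$ or $(m,f_2)$. I say that such a $\theta$ is \emph{stronger} than $\theta'$.

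\emph{Step 1: a convex payoff.} Let $e_i$ be the $i$th unit vector, let $e=\chi(v^*)-\chi'(v^*)(v^*-f_0)$, and put $\tau=\theta^\circ+\delta(e_i,e)$. Write $\rho_\theta=L(\cdot,\theta)-L(\cdot,\tau)$. Near $s^*$,
\[\rho_{\theta^\circ}=-\frac\delta d\cdot\frac{\chi(v)-e}{v-f_0}+O(\delta^2)\qquad\text{in the $C^2$ norm.}\]
By the choice of $e$, the second fraction has a critical point at $s^*$, and it is nondegenerate because $\chi''(v^*)\ne0$. Fix a small $\delta$ of the appropriate sign. Then $\rho_{\theta^\circ}''>0$ on a closed interval around $s^*$ on which $\chi''(v)\ne0$ and $v>f_2$, and $\rho_{\theta^\circ}$ has an interior minimum there. Choose interior points $t<t'$ with $\rho_{\theta^\circ}(t)=\rho_{\theta^\circ}(t')$, and put $\ep_0=(t'-t)/3$. For $\theta$ near $\theta^\circ$ the same statements hold for $\rho_\theta$, with the same $t$ and a nearby $t'$.

\emph{Step 2: a cluster with nonpolynomial $\Psi$.} Fix $a$ slightly below $t$. For $f\in\{f_1,f_2\}$, consider clusters at $x=0$ on the line $\tau_x=(m-xe_i,f-\Lambda x)$. Here
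\[F=\frac{\Lambda-\chi(v)}{d(v-f)},\qquad Y=(v-f)^{-1/d}.\]
For a large constant $\Lambda$, the function $F$ increases on $[a,t]$. Then $\Psi=F(t)-F\circ Y^{-1}$ is smooth. If $\Psi$ is a polynomial, then $\chi(v)$ is a finite linear combination of the powers $(v-f)^{1-j/d}$, $j\ge0$.

Suppose this held for both $f_1$ and $f_2$. The two expressions would agree for all $v>f_2$, and the first is analytic at $f_2$. So the second could contain only the exponents $0$ and $1$, contrary to $\chi''\ne0$. Fix a value of $f$ for which $\Psi$ is not a polynomial.

\emph{Step 3: best responses.} Add an atom at $\tau$ to the cluster, bringing the total mass to $T>Y(t)$. Type $\tau$ is stronger than the cluster types, so in any profile his bids lie above theirs. Their bids therefore form a profile for the cluster, with top bid $\bar s$. His bids fill an interval $[\bar s,\hat s]$, where
\begin{equation}\label{eq:hat}
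L(\hat s,\tau)=L(\bar s,\tau)+\log Y(t)-\log T.
\end{equation}
Let $\theta$ be near $\theta^\circ$. He is also stronger than the cluster types, so $\log H+L(\cdot,\theta)$ increases strictly on $[a,\bar s]$ by \eqref{eq:env}. On $[\bar s,\hat s]$ it equals $\rho_\theta$ plus a constant. So if $(\bar s,\hat s)$ is near $(t,t')$, his best responses are the maximizers of $\rho_\theta$ on $\{\bar s,\hat s\}$.

\emph{Step 4: part (a).} Suppose such a $\theta$ can bid within $\ep_0$ by an $(n,k)$-procedure. Take $D$ and $c$ from Proposition \ref{prop:sign}. Define $t_\ep$ by $\log Y(t_\ep)=\log Y(t)+\ep c$, and let $t'_\ep$ be the score near $t'$ with $\rho_\theta(t'_\ep)=\rho_\theta(t_\ep)$. Choose $T$, which depends on $\ep$ but not on $z$, so that \eqref{eq:hat} maps $\bar s=t_\ep$ to $\hat s=t'_\ep$.

The score $\hat s$ increases with $\bar s$, while $\rho_\theta$ decreases near $t$ and increases near $t'$. So $\theta$ bids $\hat s$ if $\bar s>t_\ep$ and bids $\bar s$ if $\bar s<t_\ep$. By Lemma \ref{lem:cluster}, his bid converges to $t'$ when $\sum_l\Psi(z_l)>c$ and to $t$ when $\sum_l\Psi(z_l)<c$. Now apply Lemma \ref{lem:transfer} with tolerance $\ep$, and compare the resulting score with $(t+t')/2$. Since $\ep_0<(t'-t)/2$, this exhibits the sign of $\sum_l\Psi(z_l)-c$ as an $(n,k)$-limit. That contradicts Proposition \ref{prop:sign}.

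\emph{Step 5: part (b).} Take a cluster with $D=0$, so that $\bar s=t$, and choose $T$ so that $\hat s$ is the score $t'$ of Step 1. For $f'$ in a small closed interval around $f_0$, the best responses of $(m,f')$ lie in $\{t,t'\}$. The difference $\rho_{(m,f')}(t')-\rho_{(m,f')}(t)$ decreases strictly in $f'$ and vanishes at $f_0$. So the left endpoint of the interval bids only $t'$, and the right endpoint bids only $t$.

Let $g\in\mathcal G$ be weakly close to the normalization of this measure. By Lemma \ref{lem:profile} and compactness, every point of $\BR((m,f'),g)$ is within $\ep_0$ of $\{t,t'\}$ for all $f'$ in the interval. At the left endpoint it is within $\ep_0$ of $t'$, and at the right endpoint it is within $\ep_0$ of $t$. No selection can be continuous.
\end{proof}

\end{document}
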